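# An Optimal First-Order Alternating Method for Bilevel Optimization under the Polyak-Łojasiewicz Condition Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

Bilevel optimization with a Polyak-Łojasiewicz (PL) lower level models learning problems whose inner objective is nonconvex and has many minimizers. The GALET method of Xiao, Lu and Chen finds an $\epsilon$-stationary point in $\tilde O(\epsilon^{-1})$ iterations, but it needs exact Hessian-vector products and a spectral gap that forces the lower level to be convex. Later first-order methods with this rate need the upper objective to be constant on each lower-level solution set. We remove these restrictions. We first strengthen the stationarity metric so that it detects descent inside the solution set. We then propose a Tangential ALternating mEThod (TALET) that meets this metric with $O(\kappa^{7/2}\epsilon^{-1})$ gradient evaluations, where $\kappa$ is the condition number. With noisy gradients it needs $\tilde O(\kappa^{7/2}\epsilon^{-1}+\kappa^4\sigma_f^2\epsilon^{-2}+\kappa^{11}\sigma_g^2\epsilon^{-3})$ samples. Up to logarithms, all three terms match recent lower bounds for the strongly convex subclass.

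## 1 Introduction

Bilevel optimization (BLO) minimizes an upper-level (UL) objective over the solutions of a lower-level (LL) problem. It underlies hyperparameter tuning, meta-learning and data reweighting. We study
$$\min_{x\in\mathbb R^{d_x},\,y\in S(x)} f(x,y),\qquad S(x):=\operatorname*{arg\,min}_{y\in\mathbb R^{d_y}} g(x,y),\tag{1}$$
where $g(x,\cdot)$ satisfies the PL condition. Following Xiao, Lu and Chen [1], we let $\epsilon$ bound **squared** residuals, and we convert all quoted rates to this convention.

The main theorem of [1] shows that GALET brings three residuals below $\epsilon$ in $\tilde O(\epsilon^{-1})$ iterations. One residual is premultiplied by the LL Hessian, which erases the derivative of $f$ along $S(x)$. All three can therefore vanish at a point that has a feasible descent direction. This raises a first question.

***Q1: Which metric captures every first-order feasible direction of nonconvex-PL BLO?***

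We use a reduced gradient with one component in $x$ and one along $S(x)$. It vanishes exactly at the Karush-Kuhn-Tucker (KKT) points and controls the residuals of [1]. In the settings of [2–4] it equals the hypergradient.

The theorem of [1] also assumes that the nonzero singular values of $\nabla^2_{yy}g$ are bounded away from zero on the whole space. Its authors list this assumption, the second-order oracle and the absence of noise as limitations. The works [2–4] use only gradients, and [2, 3] allow noise. However, they assume *uniform PL*: $g+\lambda f$ is PL with a common constant for all small $\lambda\ge0$. This forces $f(x,\cdot)$ to be constant on $S(x)$, so that the choice among LL solutions is irrelevant.

***Q2: If only $g$ is PL, can a first-order method be as efficient as in the strongly convex case?***

Theorem 2 answers yes, in the accuracy, the condition number and both noise levels. With exact gradients, its bound has no logarithmic factor. Theorem 3 shows that $\tilde O(\kappa^2\epsilon^{-1})$ gradients suffice if one asks only for the metric of [1], or for a small KKT residual.

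| Method | LL assumption | Oracle | Metric | Exact oracle | Noisy oracle |
|---|---|---|---|---|---|
| V-PBGD [5] | PL | gradient | penalized | $\tilde O(\epsilon^{-1.5})$ | |
| GALET [1] | PL, spectral gap | Hessian-vector | (3) | $\tilde O(\kappa^5\epsilon^{-1})$ | |
| Prox-F²BA [2] | uniform PL | gradient | hypergradient | $\tilde O(\epsilon^{-1.5})$ | $\tilde O(\epsilon^{-3.5})$ |
| F²BA [3] | uniform PL | gradient | hypergradient | $\tilde O(\kappa^4\epsilon^{-1})$ | $\tilde O(\kappa^{12}\epsilon^{-3})$ |
| **Theorem 2** | **PL** | gradient | Definition 1 | $O(\kappa^{3.5}\epsilon^{-1})$ | $\tilde O(\kappa^{11}\epsilon^{-3})$ |
| **Theorem 3** | **PL** | gradient | KKT and (3) | $\tilde O(\kappa^{2}\epsilon^{-1})$ | |
| Lower bound [7] | strongly convex | gradient | hypergradient | $\tilde\Omega(\kappa^{3.5}\epsilon^{-1})$ | $\tilde\Omega(\kappa^{11}\epsilon^{-3})$ |

*Table 1: Oracle complexities when the Lipschitz constants, noise levels and initial gap are of order one. The power of $\kappa$ for GALET is the one computed in [3].*

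Section 2 introduces the metric, Section 3 the algorithm and Section 4 its analysis. All proofs are in the appendix.

### 1.1 Related works

**Nonconvex-strongly-convex BLO.** First-order methods attain $\tilde O(\kappa^{7/2}\epsilon^{-1})$ without noise [8] and $\tilde O(\kappa^{11}\epsilon^{-3})$ with noise [10]. Lower bounds appear in [8, 9], and the preprint [7] determines the complexity up to logarithms. These upper bounds rely on an invertible LL Hessian.

**Nonconvex-PL BLO.** The closest results are [1] and [3]. A Newton-based GALET [6] keeps the spectral gap. The adaptive method of [4] attains $\tilde O(\kappa^4\epsilon^{-1})$ under uniform PL, and [11] assumes a nonsingular Hessian at LL minimizers. The works [12, 13] seek stationary points of $\varphi(x)=\min_{y\in S(x)}f(x,y)$. That is a different goal, which involves optimizing globally over $S(x)$.

**Borrowed techniques.** The Hessian structure of PL functions at minimizers is known [14, 3], and pseudoinverse hypergradients appear in [15, 2]. Alternating a tangent step with restoration goes back to Rosen [16]. We also use Chebyshev polynomials, finite-difference Hessian-vector products as in [21, 11], and the median trick of [17]. The idea of reusing the UL gradient over several iterations is from [7].

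**Notations.** We write $z=(x,y)$ and $\mathcal M=\{z:y\in S(x)\}$. Subscripts $x$ and $y$ denote blocks of a vector. Let $B=\nabla^2_{yx}g$ and $H=\nabla^2_{yy}g$, so that $J=[B,H]$ is the Jacobian of $\nabla_yg$. The orthogonal projector onto $\operatorname{Ker}H$ is $P$, and $Q=I-P$. The Moore-Penrose inverse is $H^\dagger$. The symbol $O(t)$ denotes a scalar or vector whose norm is at most an absolute constant times $t$.

## 2 A Stronger Stationarity Metric for Nonconvex-PL BLO

### 2.1 Setting and geometry of the feasible set

**Assumption 1 (Lipschitz continuity).** The function $g$ is twice differentiable. The maps $\nabla f$, $\nabla g$ and $J$ have Lipschitz constants $\ell_{f,1}$, $\ell_{g,1}$ and $\ell_{g,2}$, and $\|\nabla_yf\|\le\ell_{f,0}$.

**Assumption 2 (PL lower level).** Each $S(x)$ is nonempty. The gap $\mathcal R_y(x,y):=g(x,y)-\min_{y'}g(x,y')$ satisfies $\|\nabla_yg\|^2\ge2\mu_g\mathcal R_y$. Also, $f^*:=\inf_{\mathcal M}f>-\infty$.

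Apart from the finiteness of the optimal value, these are implied by the assumptions of [1]. Define
$$\ell=\max\{\ell_{f,0},\ell_{f,1},\ell_{g,1},\mu_g\},\quad \kappa=\ell/\mu_g,\quad \vartheta=\max\{1,\ell_{g,2}/\mu_g\},\quad \rho=\vartheta/\kappa .$$
We divide $f$ and $g$ by $\ell$ and **assume $\ell=1$ from now on**. Then $\|J\|\le1$ and $J$ is $\rho$-Lipschitz. For general $\ell$, replace $(\Delta,\epsilon,\sigma_f,\sigma_g)$ in the complexity bounds by $(\Delta/\ell,\epsilon/\ell^2,\sigma_f/\ell,\sigma_g/\ell)$. The abstract and Table 1 take $\vartheta=\kappa$.

The PL condition implies the error bound and quadratic growth ([18, Theorem 2], as stated in [1]):
$$d(y,S(x))\le\kappa\|\nabla_yg(x,y)\|,\qquad d(y,S(x))^2\le2\kappa\,\mathcal R_y(x,y).\tag{2}$$
For $z\in\mathcal M$, define the multiplier and the **reduced gradient**
$$w^\dagger(z)=-H^\dagger\nabla_yf,\qquad G(z)=\nabla f+J^\top w^\dagger=\big(\nabla_xf-B^\top H^\dagger\nabla_yf,\ \ P\nabla_yf\big).$$

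**Lemma 1.** *Under Assumptions 1–2, let $z,z'\in\mathcal M$. Unprimed matrices are evaluated at $z$ and primed ones at $z'$.*

- *(a) The spectrum of $H$ lies in $\{0\}\cup[1/\kappa,1]$. Moreover, $PJ=0$ and $\|w^\dagger(z)\|\le\kappa$.*
- *(b) If $t\in\operatorname{Ker}J$, then $d(y+t_y,S(x+t_x))\le\frac\vartheta2\|t\|^2$.*
- *(c) If $y$ is a nearest point of $S(x)$ to $\tilde y$, then $P(\tilde y-y)=0$.*
- *(d) $\|P-P'\|\le2\vartheta\|z-z'\|$ and $\|w^\dagger(z)-w^\dagger(z')\|\le4\kappa\vartheta\|z-z'\|$.*
- *(e) $|f(z')-f(z)-\langle G(z),z'-z\rangle|\le\vartheta\|z'-z\|^2$.*

So a spectral gap holds automatically on $\mathcal M$. Away from $\mathcal M$, the Hessian may have negative or arbitrarily small nonzero eigenvalues.

### 2.2 Stationarity metric

In [1], a point is $\epsilon$-stationary if, for some $w$, each of
$$\mathcal R_x=\|\nabla_xf+B^\top w\|^2,\qquad\mathcal R_w=\|H(\nabla_yf+Hw)\|^2,\qquad\mathcal R_y\tag{3}$$
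is at most $\epsilon$. Since $\|H\|\le1$, the KKT residual of the reformulation $\min\{f:\nabla_yg=0\}$ satisfies
$$\mathcal R_{\rm KKT}(z,w):=\|\nabla f+J^\top w\|^2\ \ge\ \mathcal R_x+\mathcal R_w .$$

**Definition 1.** A point $(x,y)$ is *strongly $\epsilon$-stationary* if some $\bar y\in S(x)$ satisfies $\|G(x,\bar y)\|^2\le\epsilon$ and $\vartheta^2\|y-\bar y\|^2\le\epsilon$.

> **Theorem 1.** *Under Assumptions 1–2, the following hold.*
>
> *(i) For $z\in\mathcal M$, $G(z)=0$ if and only if $\mathcal R_{\rm KKT}(z,w)=0$ for some $w$. This holds at every local minimizer of (1).*
>
> *(ii) A strongly $\epsilon$-stationary point has $\mathcal R_y\le\epsilon$, and $\mathcal R_{\rm KKT}\le9\epsilon$ for some $w$ with $\|w\|\le\kappa$.*
>
> *(iii) If $f(x,\cdot)$ is constant on $S(x)$ for every $x$, then $\varphi$ is differentiable and $G=(\nabla\varphi,0)$ on $\mathcal M$. This hypothesis holds under strong convexity and under uniform PL.*

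### 2.3 The importance of the tangential component

**Example 1.** Let $f=\frac12x^2+\sin y_2$ and $g=\psi(y_1-x)$, where $\psi(t)=t^2+3\sin^2t$ is the nonconvex function from [18]. Since $|\psi'(t)|\ge|t|/2$ and $\psi(t)\le4t^2$, Assumptions 1–2 hold.

The spectral gap of [1] fails because $\psi''=2+6\cos2t$ crosses zero. Uniform PL fails because $f$ varies on $S(x)$. At the origin, the residuals (3) vanish with $w=0$ and GALET does not move. Yet decreasing $y_2$ preserves feasibility and lowers $f$ at unit rate, which $G_y=(0,1)$ detects. GALET stalls in the same way for $\psi(t)=t^2$, where the assumptions of [1] hold.

## 3 A Tangential Alternating Method under the PL Condition

### 3.1 Algorithm development

**Assumption 3 (Oracle).** A query at $z$ returns estimates of $\nabla f(z)$ and $\nabla g(z)$. Conditionally on the past, they are unbiased and have mean squared errors at most $\sigma_f^2$ and $\sigma_g^2$.

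For a small absolute constant $c>0$, set
$$\gamma=\frac{c\sqrt\epsilon}{\kappa},\quad\delta=c\gamma,\quad s=\frac\delta\vartheta,\quad n=\lceil20\sqrt\kappa\rceil,\quad b_f=1+\Big\lfloor\frac{\sigma_f^2}{\delta^2}\Big\rfloor,\quad b_g=1+\Big\lfloor\frac{\sigma_g^2}{\rho^2s^4}\Big\rfloor .$$
Note that $\rho s=\delta/\kappa$. The iterates will stay within distance $s$ of $\mathcal M$.

**Subroutines.** $\mathsf{Grad}_f$ averages $b_f$ samples of $\nabla f$, and $\mathsf{Grad}_g$ averages $b_g$ samples of $\nabla_yg$. At the current iterate $(x,y)$, we approximate $J^\top v$ by
$$\mathsf{Diff}(v)=\frac{\|v\|}{s}\Big[\overline{\nabla g}\Big(x,\,y+\frac{sv}{\|v\|}\Big)-\overline{\nabla g}(x,y)\Big],\qquad\mathsf{Diff}(0)=0,$$
where each bar is an average of $b_g$ fresh samples. The routine $\mathsf{Solve}(r)$ runs
$$v_{-1}=v_0=0,\qquad v_{j+1}=2v_j-v_{j-1}+r-[\mathsf{Diff}(v_j)]_y\tag{4}$$
with the smaller batch size $\lceil b_g/n\rceil$, and returns $\frac1n\sum_{j=0}^{n-1}v_j$.

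Every call of these four routines, except the calls inside (4), is *amplified*. We run it $m$ times. For each output we find the smallest ball centered there that contains more than half of the outputs, and we keep the output whose ball is smallest. With exact gradients, $m=b_f=b_g=1$.

**Multiplier update.** Given a stored estimate $a$ of $\nabla f$, the map $\mathsf{Refine}(w)$ computes
$$r=a_y+[\mathsf{Diff}(w)]_y,\qquad v=\mathsf{Solve}(r),\qquad w^+=(1-\gamma)\big(w-\mathsf{Solve}([\mathsf{Diff}(v)]_y)\big).\tag{5}$$
The system $Hw=-\nabla_yf$ is generally inconsistent, so $v$ can have a large component in $\operatorname{Ker}H$. Multiplying by $H$ and solving again removes that component. The factor $1-\gamma$ stops the remaining kernel errors from accumulating.

**Initialization.** $\mathsf{Restore}(x,y)$ computes $\hat g=\mathsf{Grad}_g(x,y)$. It returns $y$ if $\|\hat g\|\le s/(2\kappa)$. Otherwise it sets $y\leftarrow y-\hat g$ and repeats.

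> **Algorithm 1 (TALET).** Input: $(x^0,y^{\rm in})$, $\epsilon$, $K$, $m$.
>
> 1. Set $y^0=\mathsf{Restore}(x^0,y^{\rm in})$ and $a=\mathsf{Grad}_f(z^0)$.
> 2. Starting from $0$, apply $\mathsf{Refine}$ $T_0=\lceil\log_4(16\kappa/\sqrt\epsilon)\rceil$ times to obtain $w^0$.
> 3. For $k=0,\dots,K-1$, with $\mathsf{Diff}$ and $\mathsf{Solve}$ based at $z^k$:
>    - If $k$ is a positive multiple of $\lceil\vartheta\rceil$, set $a=\mathsf{Grad}_f(z^k)$.
>    - Set $w^{k+1}=\mathsf{Refine}(w^k)$ and $d^k=a+\mathsf{Diff}(w^{k+1})$.
>    - If $\|d^k\|\le\sqrt\epsilon/2$, return $z^k$.
>    - Set $h^k=-\frac s\kappa\,d^k/\|d^k\|$ and
>    $$x^{k+1}=x^k+h^k_x,\qquad y^{k+1}=y^k+h^k_y-\mathsf{Solve}\big(\mathsf{Grad}_g(z^k+h^k)\big).\tag{6}$$

### 3.2 Relation with existing algorithms

Like GALET, the method alternates among $w$, $x$ and $y$. The term $h^k_y$ is what lets it descend along $S(x)$. GALET restarts $w$ at every iteration, which causes its logarithmic factor, whereas (5) permits a warm start. Unlike F²BA, the method never minimizes $g+\lambda f$ and needs no assumption on that function's landscape.

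## 4 Convergence Analysis

Throughout, Assumptions 1–3 hold and $\epsilon\le1$. In Lemmas 2–6, the constants in $O(\cdot)$ do not depend on $c$, which is chosen small at the end.

*Challenges.* The pseudoinverse need not be bounded or continuous near $\mathcal M$, so we cannot use the Lyapunov function of [1]. Instead, we fix a nearest point $\bar y^k\in S(x^k)$ to $y^k$ and analyze everything at $\bar z^k=(x^k,\bar y^k)$. The algorithm never computes this point. Its operations are low-degree polynomials in the Hessian, so they are insensitive to the small eigenvalues that appear off $\mathcal M$.

### 4.1 Error of each sequence in TALET

In Lemmas 2, 4, 5 and 6, $z=(x,y)$ is the current iterate and $\bar z=(x,\bar y)$ is its nearest point as above. We assume $\|y-\bar y\|\le s$ and evaluate $J,B,H,P,Q,w^\dagger,G$ at $\bar z$.

**Lemma 2 (Subroutines).** *There is a polynomial $p$, depending only on $n$, such that*
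$$\|p(H)\|=O(\kappa),\qquad Hp(H)=Q-E,\qquad E=QEQ,\qquad\|E\|\le1/16 .$$
*Given the past, each amplified call satisfies its estimate below with probability at least $1-e^{-m/8}$, and surely if gradients are exact:*
$$\|\mathsf{Grad}_f(z')-\nabla f(z')\|\le6\delta,\qquad\|\mathsf{Grad}_g(z')-\nabla_yg(z')\|\le6\delta s/\kappa,$$
$$\mathsf{Diff}(v)=J^\top v+O(\delta\|v\|/\kappa),$$
$$\mathsf{Solve}(r)=p(H)r+O\big(\delta(\|u\|+\kappa\|r'\|)\big)\quad\text{whenever } r=Hu+r' .$$
*The first two estimates hold at any $z'$, however far from $\mathcal M$.*

We say that such a call is *accurate*. Lemmas 4–6 assume that all calls are accurate.

**Lemma 3 (Initialization).** *Let $s>0$ be arbitrary, and suppose each $\hat g$ has error at most $s/(8\kappa)$. Start $\mathsf{Restore}$ at $(x,y)$ with LL gap $\mathcal R$. It stops after $O(\kappa\log(2+\kappa^2\mathcal R/s^2))$ calls, within distance $s$ of $S(x)$. Every nearest point of $S(x)$ to its output is within $8\sqrt{\kappa\mathcal R}$ of $y$.*

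**Lemma 4 (LL error).** *Let $z^+$ be produced by (6) from $z$ and a step $h$ with $\|h\|\le s/\kappa$. Then*
$$\|y^+-\bar y^+\|\le s,\qquad\|\bar z^+-\bar z\|\le3s,\qquad P(\bar y^+-\bar y)=Ph_y+O(\delta s).$$

**Lemma 5 (Multiplier error).** *Let $D(w)=\|Qw-w^\dagger\|$. Suppose $\|a-\nabla f(\bar z)\|\le10\delta$, $\|Pw\|\le\kappa$ and $D(w)\le\kappa$. Then the output of (5) satisfies*
$$\|Pw^+\|\le(1-\gamma/2)\kappa,\qquad D(w^+)\le D(w)/4+\sqrt\epsilon/32 .$$

**Lemma 6 (UL descent).** *Suppose $\|d-G\|\le\sqrt\epsilon/8$ and $\|d\|>\sqrt\epsilon/2$. Then (6) with $h=-\frac s\kappa d/\|d\|$ gives*
$$f(\bar z^+)\le f(\bar z)-\frac{s\sqrt\epsilon}{4\kappa}.$$

### 4.2 Overall complexity

Lemmas 4 and 5 keep both errors below fixed thresholds, so $f(\bar z^k)$ itself serves as the Lyapunov function. Let
$$\Delta\ge f(x^0,y^{\rm in})-f^*+8\sqrt{\kappa\,\mathcal R_y(x^0,y^{\rm in})},\qquad K=\Big\lceil\frac{4\kappa\Delta}{s\sqrt\epsilon}\Big\rceil+1 .$$
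For a feasible starting point, $\Delta$ is the usual bound on the initial gap.

> **Theorem 2.** *Under Assumptions 1–3, let $0<\epsilon\le\min\{1,\Delta^2\}$ and let $c$ be a sufficiently small absolute constant.*
>
> *(i) With exact gradients, TALET returns a strongly $\epsilon$-stationary point after*
> $$O\big(\vartheta\kappa^{5/2}\Delta\,\epsilon^{-1}\big)$$
> *gradient evaluations, including initialization.*
>
> *(ii) With noisy gradients, let $\eta\in(0,1)$ and $m=\lceil8\log(CK/\eta)\rceil$ for a large absolute constant $C$. With probability at least $1-\eta$, TALET returns a strongly $\epsilon$-stationary point after*
> $$O\left(\Big(\frac{\vartheta\kappa^{5/2}\Delta}{\epsilon}+\frac{\kappa^4\sigma_f^2\Delta}{\epsilon^2}+\frac{\vartheta^3\kappa^8\sigma_g^2\Delta}{\epsilon^3}\Big)\log\frac K\eta\right)\tag{7}$$
> *oracle calls.*

**Remark 1 (Lower bound).** Taking $f=f(x)$ and $g=\|y\|^2/2$ embeds smooth nonconvex minimization, which requires $\Omega(\Delta/\epsilon)$ gradients [19]. So the dependence on $\epsilon$ in (i) is exactly optimal.

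For the other parameters we use the main theorem of the preprint [7], which reads as follows in our units. Let $\kappa\ge2$, $1\le\vartheta\le\kappa^2$ and $\epsilon\le c'\min\{1,\Delta\}$ for an absolute constant $c'$. Consider any randomized algorithm that guarantees $\mathbb E\|\nabla\varphi(\hat x)\|\le\sqrt\epsilon$ for strongly convex lower levels. Its worst-case expected number of calls is at least a constant times the sum of the three terms in (7), divided by a fixed power of $\log(2+\vartheta)$. The hard instances have a feasible starting point.

TALET meets this criterion if we stop it at the budget (7). Indeed, $\|x^k-x^0\|\le Ks/\kappa$ on every sample path. In the strongly convex case $\nabla\varphi$ is $O(\vartheta\kappa^2)$-Lipschitz, and hence $\|\nabla\varphi(x^0)\|^2=O(\vartheta\kappa^2\Delta)$. So $\|\nabla\varphi(\hat x)\|$ is polynomially bounded even on failure. By Theorem 1(iii), accuracy $\epsilon/4$ and an inverse-polynomial $\eta$ then suffice. Given [7], the bound (7) is therefore minimax optimal up to logarithms in this range. None of our theorems depends on [7].

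The optimal power of $\kappa$ depends on the metric, since a small KKT residual is cheaper to obtain.

> **Theorem 3.** *Under Assumptions 1–2, let gradients be exact and $0<\epsilon\le\min\{1,\Delta^2\}$. The variant in Appendix G finds a point with $\mathcal R_y\le\epsilon$, and with $\mathcal R_x+\mathcal R_w\le\mathcal R_{\rm KKT}\le\epsilon$ for some $\|w\|\le2\kappa$. It uses $\tilde O(\vartheta\kappa\Delta\,\epsilon^{-1})$ gradient evaluations.*

## 5 Conclusions and Limitations

Under standard smoothness, a PL lower level suffices for the first-order complexity of strongly convex BLO, with or without noise. This removes the three limitations stated in [1], as well as the logarithmic factor, under a stronger metric.

The guarantee is local: it does not certify that $y$ minimizes $f(x,\cdot)$ over $S(x)$. The method needs the problem constants, and we have neither optimized the absolute constants nor run experiments. We do not know whether the factor $\vartheta\kappa$ in Theorem 3 is optimal.

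## References

[1] Q. Xiao, S. Lu, T. Chen. A generalized alternating method for bilevel optimization under the Polyak-Łojasiewicz condition. NeurIPS 2023. arXiv:2306.02422.

[2] J. Kwon, D. Kwon, S. Wright, R. Nowak. On penalty methods for nonconvex bilevel optimization and first-order stochastic approximation. ICLR 2024.

[3] L. Chen, J. Xu, J. Zhang. On finding small hyper-gradients in bilevel optimization: hardness results and improved analysis. COLT 2024. arXiv:2301.00712.

[4] X. Shi, Y. Du, R. Xiao, M.-C. Yue, R. Jiang. An adaptive algorithm for nonconvex bilevel optimization under the uniform Polyak-Łojasiewicz condition. arXiv:2512.24291.

[5] H. Shen, T. Chen. On penalty-based bilevel gradient descent method. ICML 2023.

[6] Y. Dong, J. Yang, W. Yao, J. Zhang. Newton-based methods for bilevel optimization beyond lower-level strong convexity. arXiv:2610.26839.

[7] H. Zhang, W. Wu, C. Zhang, Y. Li, C. Zheng, C. Fang, H. Li, Z. Lin. Closing the accuracy gap in stochastic first-order bilevel optimization. arXiv:2610.03633, revision of November 23, 2026.

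[8] L. Chen, K. Ji, J. Zhang. On the condition number dependency in bilevel optimization. arXiv:2511.22331.

[9] Z. Gu, Q. Wu, J. Yang. An $\Omega(\kappa_y^8\epsilon^{-6})$ lower bound for stochastic NC-SC bilevel optimization with first-order oracles. arXiv:2609.21905.

[10] L. Chen, Y. Ma, J. Zhang. Near-optimal nonconvex-strongly-convex bilevel optimization with fully first-order oracles. arXiv:2306.14853.

[11] F. Huang. Optimal Hessian/Jacobian-free nonconvex-PL bilevel optimization. ICML 2024.

[12] H. Chen, J. Li, A. M.-C. So. Set smoothness unlocks Clarke hyper-stationarity in bilevel optimization. NeurIPS 2025. arXiv:2506.04587.

[13] S. Masiha, Z. Shen, N. Kiyavash, N. He. Select-then-differentiate: solving bilevel optimization with manifold lower-level solution sets. arXiv:2605.09209.

[14] Q. Rebjock, N. Boumal. Fast convergence to non-isolated minima: four equivalent conditions for $C^2$ functions. arXiv:2303.00096.

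[15] M. Arbel, J. Mairal. Non-convex bilevel games with critical point selection maps. NeurIPS 2022.

[16] J. B. Rosen. The gradient projection method for nonlinear programming, Part II. J. SIAM, 1961.

[17] A. Nemirovski, D. Yudin. *Problem Complexity and Method Efficiency in Optimization.* Wiley, 1983.

[18] H. Karimi, J. Nutini, M. Schmidt. Linear convergence of gradient and proximal-gradient methods under the Polyak-Łojasiewicz condition. ECML PKDD 2016.

[19] Y. Carmon, J. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. Math. Program., 2020.

[20] G. W. Stewart. On the perturbation of pseudo-inverses, projections and linear least squares problems. SIAM Review, 1977.

[21] Y. Yang, P. Xiao, K. Ji. Achieving $O(\epsilon^{-1.5})$ complexity in Hessian/Jacobian-free stochastic bilevel optimization. NeurIPS 2023.

---

# Supplementary Material

## A Proof of the Stationarity Metric

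We repeatedly use the Taylor estimate
$$\|\nabla_yg(z+t)-J(z)t\|\le\tfrac\rho2\|t\|^2\qquad(z\in\mathcal M).\tag{8}$$

### A.1 Proof of Lemma 1

(a) Since $y$ minimizes $g(x,\cdot)$, we have $0\preceq H\preceq I$. Let $v$ be a unit eigenvector with eigenvalue $\lambda$. The PL inequality at $y+\tau v$ reads $\lambda^2\tau^2\ge\lambda\tau^2/\kappa+o(\tau^2)$. So $\lambda=0$ or $\lambda\ge1/\kappa$, and thus $\|w^\dagger\|\le\kappa$.

For a unit vector $u$ and $\tau>0$, (2) gives $y_\tau\in S(x+\tau u)$ with $\|y_\tau-y\|\le\kappa\tau$. By (8), $\tau Bu+H(y_\tau-y)=o(\tau)$. Applying $P$ gives $PBu=0$, so $PJ=0$.

(b) Combine (8) with (2), and use $\kappa\rho=\vartheta$.

(c) For $v\in\operatorname{Ker}H$, part (b) shows that $S(x)$ contains points $y+\tau v+o(\tau)$ for both signs of $\tau$. Minimality of $\|\tilde y-y\|$ forces $\langle\tilde y-y,v\rangle=0$.

(d) We follow the classical perturbation argument [20]. The matrices $PQ'=P(H'-H)H'^\dagger$ and $QP'=H^\dagger(H-H')P'$ have norm at most $\vartheta\|z-z'\|$, and $P-P'=PQ'-QP'$. Next,
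$$H'^\dagger-H^\dagger=H^\dagger(H-H')H'^\dagger+PQ'H'^\dagger-H^\dagger QP' ,$$
and each term has norm at most $\kappa\vartheta\|z-z'\|$. The change in $\nabla_yf$ adds at most $\kappa\|z-z'\|$ to the change in $w^\dagger$.

(e) The Taylor remainder of $f$ is at most $\frac12\|z'-z\|^2$. Since $\nabla_yg(z')=0$, (8) gives $|\langle w^\dagger,J(z'-z)\rangle|\le\frac\vartheta2\|z'-z\|^2$. Add the two bounds. ∎

### A.2 Proof of Theorem 1

(i) If $G=0$, take $w=w^\dagger$. Conversely, if $\nabla f+J^\top w=0$, the $y$-block gives $Qw=w^\dagger$. Since $J^\top P=0$, we get $G=0$.

The vector $t=(G_x,\,G_y-H^\dagger BG_x)$ lies in $\operatorname{Ker}J$ and satisfies $\langle G,t\rangle=\|G\|^2$. By Lemma 1(b, e), there are feasible points $z-\tau t+o(\tau)$ with value $f(z)-\tau\|G\|^2+o(\tau)$. So $G=0$ at a local minimizer.

(ii) Take $w=w^\dagger(x,\bar y)$. Then $\sqrt{\mathcal R_{\rm KKT}}\le\|G(x,\bar y)\|+(1+\vartheta)\|y-\bar y\|\le3\sqrt\epsilon$. Also, $\mathcal R_y\le\frac12\|y-\bar y\|^2\le\epsilon$.

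(iii) Apply Lemma 1(b, e) along $(0,G_y)\in\operatorname{Ker}J$. Since $f$ is constant on $S(x)$, this gives $G_y=0$. For any $x'$, (2) provides $y'\in S(x')$ with $\|y'-y\|\le\kappa\|x'-x\|$. Lemma 1(e) then yields
$$|\varphi(x')-\varphi(x)-\langle G_x,x'-x\rangle|\le2\vartheta\kappa^2\|x'-x\|^2,$$
so $\nabla\varphi=G_x$.

Under strong convexity, $S(x)$ is a singleton. Under uniform PL with constant $\mu$, take $y,y'\in S(x)$. The PL inequality for $g+\lambda f$ at $y$ gives $\lambda(f(x,y)-f(x,y'))\le\lambda^2/(2\mu)$. Divide by $\lambda$, let $\lambda\downarrow0$, and exchange $y$ and $y'$. ∎

## B Proof of the Subroutine Errors (Lemma 2)

**The polynomial.** If $[\mathsf{Diff}(v_j)]_y$ is replaced by $Hv_j$ in (4), the iterates are $p_j(H)r$. Here
$$p_j(\lambda)=\sum_{i=0}^{j-1}U_i(1-\lambda/2),$$
and $U_i$ is the Chebyshev polynomial of the second kind. Since $|U_i|\le i+1$ on $[-1,1]$, we have $|p_j|\le n^2$ on $[0,1]$ for $j<n$. Put $p=\frac1n\sum_{j=0}^{n-1}p_j$.

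Write $\lambda=2-2\cos\theta$ with $0<\theta\le\pi/3$. The residuals $q_j=1-\lambda p_j(\lambda)$ satisfy $q_{j+1}=2\cos\theta\,q_j-q_{j-1}$ and $q_{-1}=q_0=1$. Hence
$$q_j=\frac{\cos((j+\frac12)\theta)}{\cos(\theta/2)},\qquad1-\lambda p(\lambda)=\frac{\sin n\theta}{n\sin\theta}.$$
In particular, $|\lambda p_j(\lambda)|\le3$. For $\lambda\in[1/\kappa,1]$ we have $\sin^2\theta=\lambda(1-\lambda/4)\ge3/(4\kappa)$, so $|1-\lambda p(\lambda)|\le1/16$. The claims on $p(H)$ follow from Lemma 1(a).

**A single run.** All expectations are conditional on the history before the run. The root mean squared (RMS) errors of $\mathsf{Grad}_f$ and $\mathsf{Grad}_g$ are at most $\delta$ and $\rho s^2=\delta s/\kappa$.

The mean of $\mathsf{Diff}(v)$ is an average of $J(z')^\top v$ over points $z'$ within $2s$ of $\bar z$. Its bias is therefore at most $2\rho s\|v\|$. With batch size $b$, its variance is at most $2\sigma_g^2\|v\|^2/(bs^2)$. For $b=b_g$, the RMS error is at most $3\rho s\|v\|=3\delta\|v\|/\kappa$.

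For $\mathsf{Solve}$, let $\xi_i=[\mathsf{Diff}(v_i)]_y-Hv_i$. Solving the linear recurrence gives
$$v_j-p_j(H)r=-\sum_{i=0}^{j-1}U_{j-1-i}(I-H/2)\,\xi_i .$$
The matrices in this sum are fixed and have norm at most $n$. Split $\xi_i$ into its conditional mean and a martingale difference. The mean has norm at most $2\rho s\|v_i\|$. The martingale difference has conditional variance at most $2n\rho^2s^2\|v_i\|^2$.

Let $V=\max_{j<n}(\mathbb E\|v_j\|^2)^{1/2}$, which is finite by induction on $j$. Martingale differences are orthogonal, so
$$\big(\mathbb E\|v_j-p_j(H)r\|^2\big)^{1/2}\le2n^2\rho sV+\sqrt{n\cdot n^2\cdot2n}\,\rho sV\le4n^2\rho sV.\tag{9}$$
Since $n^2\rho s=O(\delta)$, the right side is at most $V/2$ for small $c$. Therefore
$$V\le2\max_{j<n}\|p_j(H)r\|\le6\|u\|+2n^2\|r'\| .$$
Substitute this into (9) and average over $j$. The RMS error of $\mathsf{Solve}$ is $O(\delta(\|u\|+\kappa\|r'\|))$ for every decomposition $r=Hu+r'$.

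**Amplification.** Suppose each run has RMS error at most $e$. By Markov's inequality, it lands within $2e$ of the target with conditional probability at least $3/4$. By the Azuma-Hoeffding inequality, more than half of the $m$ runs do so, except with probability $e^{-m/8}$.

In that case the selected ball has radius at most $4e$ and contains one of these good outputs. Its center is then within $6e$ of the target. With exact gradients, the RMS bounds are deterministic bounds. ∎

## C Proof of the Lower-level Error

### C.1 Proof of Lemma 3

At termination $\|\nabla_yg\|\le s/\kappa$, so (2) gives the distance bound.

Suppose a step is taken from a point with gap $\mathcal R_i$. The error of $\hat g$ is then at most $\|\hat g\|/4$. Smoothness and the PL condition give
$$\mathcal R_{i+1}\le\mathcal R_i-\tfrac14\|\hat g\|^2,\qquad\|\hat g\|^2\ge\tfrac{16}{25}\|\nabla_yg\|^2\ge\mathcal R_i/\kappa .$$
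So the gap contracts by the factor $1-1/(4\kappa)$, and a step is possible only while $\mathcal R_i\ge s^2/(16\kappa^2)$. This bounds the number of calls.

The same inequalities give
$$\sqrt{\mathcal R_i}-\sqrt{\mathcal R_{i+1}}\ge\frac{\|\hat g\|^2}{8\sqrt{\mathcal R_i}}\ge\frac{\|\hat g\|}{8\sqrt\kappa}.$$
The path therefore has length at most $8\sqrt\kappa(\sqrt{\mathcal R}-\sqrt{\mathcal R_{\rm end}})$. By (2), its endpoint is within $\sqrt{2\kappa\mathcal R_{\rm end}}$ of $S(x)$. Add these two distances. ∎

### C.2 Proof of Lemma 4

Let $e=y-\bar y$. Then $\|e\|\le s$, and $Pe=0$ by Lemma 1(c). Define
$$u=H^\dagger Bh_x+Qh_y+e,\qquad t=(h_x,\ Ph_y-H^\dagger Bh_x).$$
Then $z+h=\bar z+t+(0,u)$, with $u=Qu$, $\|u\|\le3s$ and $\|t\|\le2s$. Since $QB=B$, we also have $Jt=0$.

By (8) and Lemma 2, $\mathsf{Grad}_g(z+h)=Hu+O(\delta s/\kappa)$. Applied to this vector, $\mathsf{Solve}$ returns $u-Eu+O(\delta s)$. Hence
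$$z^+=\bar z+t+\big(0,\ Eu+O(\delta s)\big).\tag{10}$$
Lemma 1(b) gives $d(\bar y+t_y,S(x^+))\le2\vartheta s^2=2\delta s$. For small $c$, it follows that
$$\|y^+-\bar y^+\|\le\tfrac3{16}s+O(\delta s)\le\tfrac s4,\qquad\|\bar z^+-\bar z\|\le2s+\tfrac s4+\tfrac s4\le3s .$$

Let $P^+=P(\bar z^+)$. By Lemma 1(c, d),
$$P(\bar y^+-y^+)=(P-P^+)(\bar y^+-y^+)=O(\vartheta s^2)=O(\delta s).$$
Since $PH^\dagger=PE=0$, (10) gives $P(y^+-\bar y)=Ph_y+O(\delta s)$. Adding the last two identities proves the final claim. ∎

## D Proof of the Multiplier Error (Lemma 5)

Put $u=Qw-w^\dagger$. Then $u=Qu$, $\|u\|\le\kappa$ and $\|w\|\le3\kappa$. The exact residual is
$$r_0:=\nabla_yf(\bar z)+Hw=Hu+P\nabla_yf(\bar z).$$
We apply Lemma 2 to the four calls in (5).

1. The first call gives $r=r_0+O(\delta)$. In particular, $r=Hu+r'$ with $r'=O(1)$.
2. Hence $v=p(H)r_0+O(\kappa\delta)$, and $v=O(\kappa)$.
3. Next, $[\mathsf{Diff}(v)]_y=Hv+O(\delta)$.
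4. The second $\mathsf{Solve}$ therefore returns $p(H)Hv+O(\kappa\delta)$.

Since $HP=0$ and $\|p(H)H\|\le2$, the last vector equals $(Q-E)^2u+O(\kappa\delta)$. Using $w=Pw+w^\dagger+u$, we obtain
$$w^+=(1-\gamma)\big[Pw+w^\dagger+(2E-E^2)u\big]+O(\kappa\delta).$$
We have $\|2E-E^2\|\le1/4$. Applying $P$ and $Q$ gives
$$\|Pw^+\|\le(1-\gamma)\kappa+O(\kappa\delta),\qquad D(w^+)\le D(w)/4+\gamma\kappa+O(\kappa\delta).$$
Since $\delta=c\gamma$ and $\gamma\kappa=c\sqrt\epsilon$, both claims hold for small $c$. ∎

## E Proof of the Upper-level Descent (Lemma 6)

We have $G_y=PG_y$, $\|G_y\|\le1$ and $x^+-x=h_x$. Lemma 4 therefore gives
$$\langle G,\bar z^+-\bar z\rangle=\langle G,h\rangle+O(\delta s).$$
The remainder in Lemma 1(e) is at most $9\vartheta s^2=9\delta s$. Thus
$$f(\bar z^+)-f(\bar z)\le-\frac s\kappa\big(\|d\|-\|d-G\|\big)+O(\delta s)\le-\frac{s\sqrt\epsilon}{\kappa}\Big(\frac38-O(c^2)\Big),$$
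which proves the claim for small $c$. ∎

## F Proof of the Overall Complexity (Theorem 2)

Suppose first that all calls are accurate.

**Invariants.** We prove by induction that every iteration reached satisfies
$$\|y^k-\bar y^k\|\le s,\qquad\|P(\bar z^k)w^k\|\le\kappa,\qquad\|Q(\bar z^k)w^k-w^\dagger(\bar z^k)\|\le\sqrt\epsilon/8.\tag{11}$$
For $k=0$, the first bound is Lemma 3, whose hypothesis holds for small $c$. Also, $\|a-\nabla f(\bar z^0)\|\le6\delta+s\le10\delta$. The vector $w=0$ satisfies the hypotheses of Lemma 5, and the lemma preserves them. After $T_0$ applications, $D(w^0)\le4^{-T_0}\kappa+\sqrt\epsilon/24\le\sqrt\epsilon/8$.

Assume (11) up to index $k$. The stored vector $a$ is at most $\vartheta$ iterations old, so Lemma 4 gives
$$\|a-\nabla f(\bar z^k)\|\le6\delta+s+3\vartheta s\le10\delta .$$
By Lemma 5 at $\bar z^k$, we have $\|Pw^{k+1}\|\le(1-\gamma/2)\kappa$ and $D(w^{k+1})\le\sqrt\epsilon/16$. In particular, $\|w^{k+1}\|\le3\kappa$.

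If a step is taken, Lemma 4 gives the first bound of (11) at $k+1$. By Lemma 1(d), replacing $\bar z^k$ with $\bar z^{k+1}$ changes the other two quantities by $O(\kappa\vartheta s)=O(\kappa\delta)$. For small $c$, this is at most $\min\{\gamma\kappa/2,\sqrt\epsilon/16\}$. The induction is complete.

**Termination.** Since $J^\top w=J^\top Qw$, Lemma 2 gives
$$\|d^k-G(\bar z^k)\|\le D(w^{k+1})+O(\delta)\le\sqrt\epsilon/8 .$$
If the algorithm returns $z^k$, then $\|G(\bar z^k)\|\le\sqrt\epsilon$ and $\vartheta\|y^k-\bar y^k\|\le\delta\le\sqrt\epsilon$. So the output is strongly $\epsilon$-stationary.

Otherwise Lemma 6 applies. Lemma 3 and $\|\nabla_yf\|\le1$ give $f(\bar z^0)\le f^*+\Delta$. Taking $K$ steps would lower $f(\bar z^k)$ by more than $\Delta$, which is impossible. So the algorithm returns.

**Cost.** Now fix $c$. Then $K=\Theta(\vartheta\kappa^2\Delta/\epsilon)$. Since $\sqrt\epsilon\le\min\{1,\Delta\}$, we have $K\ge\vartheta\kappa^2/\sqrt\epsilon$ and $K\ge\kappa\Delta/s$. In particular, $T_0=O(K)$.

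Let $\mathcal R$ be the initial LL gap. By (2), $f(x^0,y^{\rm in})\ge f^*-\sqrt{2\kappa\mathcal R}$, so $\kappa\mathcal R\le\Delta^2$. Hence $\mathsf{Restore}$ makes $O(\kappa\log K)=O(K)$ calls.

In total there are $O(K)$ amplified calls, of which $O(K/\vartheta)$ are to $\mathsf{Grad}_f$. A single run of any other routine costs $O(n+b_g)$ samples. The total cost is
$$O\Big(m\big[K(n+b_g)+Kb_f/\vartheta\big]\Big).$$
Substituting $n=O(\sqrt\kappa)$, $b_f=O(1+\kappa^2\sigma_f^2/\epsilon)$ and $b_g=O(1+\vartheta^2\kappa^6\sigma_g^2/\epsilon^2)$ gives both bounds.

**Probability.** With exact gradients, every call is accurate. With noise, the hypothesis of Lemma 2 holds at each call as long as all earlier calls were accurate. The first inaccurate call, if there is one, must be among the first $CK$ calls. A union bound shows that this has probability at most $CKe^{-m/8}\le\eta$. ∎

## G Proof of the KKT Complexity (Theorem 3)

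This variant replaces $G$ with the Riemannian gradient $\Gamma=\Pi\nabla f$, where $\Pi$ is the orthogonal projector onto $\operatorname{Ker}J$. Note that $\|\Gamma\|=\min_w\|\nabla f+J^\top w\|$.

**Parameters.** Let $z\in\mathcal M$ with $f(z)\le f^*+\Delta$. Move $x$ a unit distance against $\nabla_xf$. By (2), moving $y$ by at most $\kappa$ restores feasibility, so $f^*\le f(z)-\|\nabla_xf\|+\frac12+\kappa$. Thus $\|\nabla f(z)\|\le\Lambda:=\Delta+\kappa+2$. Set
$$\alpha=\frac{c\sqrt\epsilon}{\vartheta},\qquad\beta=\frac{c\epsilon}{\Lambda},\qquad T=\Big\lceil\log_{16}\frac{2\Lambda}\beta\Big\rceil,\qquad s=\frac{c\beta}{T\kappa^3\vartheta\Lambda}.$$
This $s$ replaces the earlier one in all subroutines, and it satisfies $s\le\rho\alpha^2$. The method starts with $\mathsf{Restore}$. It maintains $\|z-\bar z\|\le s$ and $f(\bar z)\le f^*+\Delta$.

**Computing a direction.** At $\bar z$, the matrix $JJ^\top=BB^\top+H^2$ vanishes on $\operatorname{Ker}H$ and is at least $\kappa^{-2}I$ on $\operatorname{Ran}H$. So the spectrum of $A=J^\top J$ lies in $\{0\}\cup[\kappa^{-2},1]$.

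The quotient $\frac{\|v\|}s[\nabla_yg(z+sv/\|v\|)-\nabla_yg(z)]$ equals $Jv+O(\rho s\|v\|)$. Applying $\mathsf{Diff}$ to it gives a map $\hat A(v)=Av+O(\rho s\|v\|)$.

Let $\mathsf{Solve}_A$ run (4) with $\hat A$ in place of $[\mathsf{Diff}]_y$ and with $n=\lceil20\kappa\rceil$. The argument for (9) gives $\mathsf{Solve}_A(v)=p(A)v+O(\kappa^4\rho s\|v\|)$. Hence
$$v-\hat A(\mathsf{Solve}_A(v))=(\Pi+E)v+O(\kappa^4\rho s\|v\|),\qquad\Pi E=E\Pi=0,\quad\|E\|\le\tfrac1{16}.$$
Apply this map $T$ times to $\nabla f(z)$, and call the result $d$. Since $T\kappa^4\rho s=c\beta/\Lambda$, all intermediate vectors are $O(\Lambda)$. For small $c$,
$$\|d-\Gamma(\bar z)\|\le s+16^{-T}\Lambda+O(c\beta)\le\beta .$$

**Taking a step.** If $\|d\|>\sqrt\epsilon/2$, put $h=-\alpha d/\|d\|$ and apply $\mathsf{Restore}$ to $z+h$. Since $J\Gamma=0$, we have $\|Jh\|\le2\alpha\beta/\sqrt\epsilon\le2\rho\alpha^2$. By (8),
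$$\|\nabla_yg(z+h)\|\le s+\|\nabla_yg(\bar z+h)\|\le4\rho\alpha^2 .$$
The PL condition gives $\sqrt{\kappa\mathcal R_y}\le\kappa\|\nabla_yg\|$. So Lemma 3 shows that $\bar z^+$ differs from $\bar z+h$ only in $y$, and by $O(\vartheta\alpha^2)$.

Also, $\langle\nabla f(\bar z),d\rangle\ge\|\Gamma\|^2-\Lambda\beta\ge\|d\|^2/2$ for small $c$. Therefore
$$f(\bar z^+)\le f(\bar z)-\alpha\sqrt\epsilon/4+O(\vartheta\alpha^2)\le f(\bar z)-\alpha\sqrt\epsilon/8 .$$
There are $O(\vartheta\Delta/\epsilon)$ such steps. Each direction and each call of $\mathsf{Restore}$ costs $\tilde O(\kappa)$ gradients.

**Stopping.** If $\|d\|\le\sqrt\epsilon/2$, return $z$. Then $\|\Gamma(\bar z)\|\le\frac34\sqrt\epsilon$. Since $J^\top P=0$, we can write $\Gamma=\nabla f+J^\top w$ at $\bar z$ with $w\in\operatorname{Ran}H$. The $y$-block gives $\|Hw\|\le2$, so $\|w\|\le2\kappa$.

Passing from $\bar z$ to $z$ changes $\nabla f+J^\top w$ by at most $(1+2\vartheta)s\le\sqrt\epsilon/4$. Hence $\mathcal R_{\rm KKT}(z,w)\le\epsilon$, and $\mathcal R_y(z)\le s^2/2\le\epsilon$. ∎
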